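\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Generating all subsets with overlapping unions:\\
a counterexample to a conjecture of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$k$-base} for an $n$-element set $X$ is a family of subsets of $X$
such that each subset of $X$ is a union of at most $k$ of its members.
Erd\H{o}s conjectured that a $2$-base has at least
$2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil}-2$ members, and Frein,
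L\'ev\^eque and Seb\H{o} extended the conjecture to all $k$. We construct
$k$-bases of size $(k+o(1))2^{n/k}$ for every fixed $k\geq 2$. This disproves
Erd\H{o}s's conjecture by a constant factor for all large odd $n$, and its
extension for all large $n$ not divisible by $k$. More generally, if
$m_1,\dots,m_k$ are large and their product is at least $(1+o(1))2^n$, then
there are families of sizes at most $m_1,\dots,m_k$ such that each subset of
$X$ is a union of one member from each family.
\end{abstract}

\textit{Keywords:} base, unions, covering, parity checks.

\textit{2020 MSC:} 05D05.

\section{Introduction}

Let $\cP X$ be the power-set of a set $X$ with $n$ elements. A family
$\cG\subset\cP X$ is a \emph{$k$-base for $X$} if each subset of $X$ is the
union of at most $k$ members of $\cG$. It is a \emph{$k$-generator} if these
members can always be chosen pairwise disjoint. We write $b_k(n)$ for the least
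size of a $k$-base for $X$.

The obvious construction is to split $X$ into $k$ parts whose sizes differ by
at most one, and to take every non-empty set that lies within a single part.
This family, denoted by $\cF_{n,k}$, is a $k$-generator. If $\xi$ is the
fractional part of $n/k$, then
\begin{equation}
\label{eq:canonical}
|\cF_{n,k}|=\frac{1+\xi}{2^{\xi}}\,k2^{n/k}-k.
\end{equation}
In particular, $|\cF_{2l+1,2}|=3\cdot 2^l-2$. Erd\H{o}s (see
\cite{FLS,FK}) conjectured that for $k=2$ one cannot do better.

\begin{conjecture}[Erd\H{o}s]
\label{conj:erdos}
For every $n$, we have $b_2(n)=|\cF_{n,2}|$.
\end{conjecture}

Frein, L\'ev\^eque and Seb\H{o} \cite{FLS} came to the problem for generators
from a question in production management. They conjectured that $\cF_{n,k}$ is
always a smallest $k$-generator, and also that the smallest $k$-bases and the
smallest $k$-generators have the same size. Together, these assertions amount
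to the following.

\begin{conjecture}[Frein, L\'ev\^eque, Seb\H{o}]
\label{conj:fls}
For all $n\geq k$, we have $b_k(n)=|\cF_{n,k}|$.
\end{conjecture}

They verified this for $n\leq 3k$. F\"uredi and Katona \cite{FK} solved the
variant of Erd\H{o}s's problem in which only sets of size at most four need be
represented. For disjoint unions, the evidence in favour of $\cF_{n,k}$ is
strong. Ellis \cite{E}, building on work of Alon and Frankl \cite{AF}, showed
that for fixed $k$ a $k$-generator has at least $(k-o(1))2^{n/k}$ members.
Ellis and Sudakov \cite{ES} then proved that $\cF_{n,2}$ is the unique smallest
$2$-generator for all large $n$, odd or even, and that the same is true of
$\cF_{n,k}$ when $n$ is a large multiple of $k$. As far as we know, no $2$-base
smaller than $\cF_{n,2}$ has been found before.

We show that Erd\H{o}s's conjecture is false.

\begin{theorem}
\label{thm:two}
For every odd $n\geq 2^{911}$, we have $b_2(n)<|\cF_{n,2}|$.
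\end{theorem}

The saving is a constant factor, and there is such a saving for every $k$.
Here and below, logarithms are to base $2$, and
\[\eta(t)=\frac{(\log\log t)^2}{\log t}.\]

\begin{theorem}
\label{thm:k}
For every fixed $k\geq 2$, we have
\[b_k(n)\leq \bigl(k+O_k(\eta(n))\bigr)2^{n/k}.\]
In particular, $b_k(n)<|\cF_{n,k}|$ for all sufficiently large $n$ not
divisible by $k$.
\end{theorem}

For odd $n$, this gives $b_2(n)\leq(2\sqrt2/3+o(1))|\cF_{n,2}|$, where
$2\sqrt2/3=0.942\ldots$. By the theorem of Ellis and Sudakov, the smallest
$2$-bases are then strictly smaller than the smallest $2$-generators. So the
conjecture of \cite{FLS} that disjointness makes no difference is false as
well.

Theorem \ref{thm:k} is a special case of a more general result. For families
$\cA$ and $\cB$, put
\[\cA\vee\cB=\{a\cup b:\ a\in\cA,\ b\in\cB\}.\]
We call $(\cA_1,\dots,\cA_k)$ a \emph{$k$-partite base for $X$} if
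$\cA_1\vee\dots\vee\cA_k=\cP X$. In that case $\bigcup_i\cA_i$ is a $k$-base,
and $\prod_i|\cA_i|\geq 2^n$. Power-sets of disjoint parts attain this bound,
but their sizes are powers of $2$, and this restriction is the source of the
factor $(1+\xi)2^{-\xi}$ in (\ref{eq:canonical}). It turns out that the bound
can be approached with families of any large sizes.

\begin{theorem}
\label{thm:partite}
For every $k\geq 2$ there is a constant $C_k$ such that the following holds for
all sufficiently large $m$. If $m_1,\dots,m_k\geq m$ are real numbers and $n$
is a positive integer with
\[m_1m_2\cdots m_k\geq\bigl(1+C_k\,\eta(\log m)\bigr)2^n,\]
then an $n$-element set has a $k$-partite base $(\cA_1,\dots,\cA_k)$ with
$|\cA_i|\leq m_i$ for each $i$.
\end{theorem}

By the AM/GM inequality, it follows that the least value of $\sum_i|\cA_i|$
over all $k$-partite bases is $(k+o(1))2^{n/k}$.

For arbitrary $2$-bases, counting pairs gives only
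$b_2(n)\geq(\sqrt2-o(1))2^{n/2}$. Our last result says that a base which
improves on the constant $2$ must have many members of nearly one particular
size.

\begin{theorem}
\label{thm:lower}
For every $\delta>0$ there is $c>0$ such that the following holds for all
sufficiently large $n$. If $\cG$ is a $2$-base for an $n$-element set and
$|\cG|\leq(2-\delta)2^{n/2}$, then at least $c2^{n/2}$ members of $\cG$ have
size within $\delta n$ of $(1-1/\sqrt2)n$.
\end{theorem}

Note that $1-1/\sqrt2=0.292\ldots$. In $\cF_{n,2}$, and also in the $2$-bases
of Theorem \ref{thm:k}, all but $o(2^{n/2})$ members have size $(1/4+o(1))n$.
Among $2$-bases with this property, the least size is therefore
$(2+o(1))2^{n/2}$, for both parities of $n$.

Our construction borrows from coding theory. The main family is defined by
parity checks, as a Hamming code is, although the checks that a set must pass
depend on the set. The way in which checks are indexed by sets of colours
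resembles the caching scheme of Maddah-Ali and Niesen \cite{MN}. To pass from
almost all subsets to all subsets, we adapt the semi-direct sum used for
covering codes by Cooper, Ellis and Kahng \cite{CEK} and by Krivelevich,
Sudakov and Vu \cite{KSV}. A passage from almost-covers to covers also appears
in the recent proof \cite{Cov} that binary covering codes of fixed radius can
have density $1+o(1)$. We need no results from these papers, and the proofs of
Theorems \ref{thm:two}--\ref{thm:partite} are self-contained.

Our notation is standard: $[n]=\{1,\dots,n\}$, and $\Z_q$ is the cyclic group
of order $q$, which is trivial when $q=1$. For a set $L$ and an element $j$, we
abbreviate $L\cup\{j\}$ to $L\cup j$ and $L\setminus\{j\}$ to $L\setminus j$.

\section{The case $k=2$ via parity checks.}
\label{sec:two}

In this section we give the basic construction and deduce Theorem
\ref{thm:two}.

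\vspace{0.2cm}
\noindent
{\bf Outline of the proof.}\, We want a bipartite base $(\cA,\cB)$ with
$|\cA||\cB|$ close to $2^{|X|}$, but with $|\cA|$ far from a power of $2$. We
take $\cA$ to be a partition of $X$ into equal blocks, so numerous that a
typical set $x$ contains several of them. To write $x$ as $T\cup b$, we choose
a block $T\subset x$, and we may then choose $b\cap T$ as we please. The task is
to make these choices so that few different sets $b$ occur. Each $b$ that
occurs must therefore be used together with nearly every block.

We colour the blocks, and let a checksum of $x$ select the colour of $T$. This
checksum ignores every colour in which $x$ contains a block, so it is not
affected by the choice of $b\cap T$. For $b$ to be usable with the blocks of a
given colour, it must satisfy one equation, and we impose these equations for
nearly all colours at once. This looks like far too many conditions. However,
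when $x$ is given, the equation for the selected colour holds automatically,
and all the others can be satisfied by choosing $b\cap T$.

This deals with almost all sets $x$ (Proposition \ref{prop:almost}). We then
enlarge the ground set slightly to deal with the rest (Lemma \ref{lem:exact}),
and finally add power-sets to balance the two families.

\begin{proposition}
\label{prop:almost}
Let $R,s,w$ be positive integers, and put $Q=2^w$, $r=Rs$ and $\lambda=s/Q$.
Suppose that $Q\geq(R+1)^{R+1}$ and $\lambda\leq1$. Let $X$ be the union of
disjoint $w$-element sets $T_1,\dots,T_r$. Then there are families
$\cB,\cE\subset\cP X$ such that
\[\{T_1,\dots,T_r\}\vee\cB\supset\cP X\setminus\cE,\]
and
\[|\cB|\leq\frac{e^{\lambda}}{r}\,2^{|X|},\qquad
|\cE|\leq\exp(-R\lambda e^{-\lambda})\,2^{|X|}.\]
\end{proposition}

\begin{proof}
Give each block $T_i$ a colour $\tau(i)\in\Z_R$, using each colour $s$ times.
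Say that $T_i$ is \emph{full} in a set $y\subset X$ if $T_i\subset y$. A colour
is \emph{free} in $y$ if no block of that colour is full in $y$, and
\emph{single} if exactly one is. A \emph{state} is a pair of disjoint subsets of
$\Z_R$. The \emph{state of $y$} is $(L,U)$, where $L$ is the set of single
colours of $y$ and $U$ is the set of its free colours.

Let $\cE$ consist of the sets with no single colour. In a uniformly random
subset of $X$, the colours are single independently of one another, each with
probability
\begin{equation}
\label{eq:p}
p=\frac{s}{Q}\Bigl(1-\frac1Q\Bigr)^{s-1}
\geq\lambda e^{-(s-1)/(Q-1)}\geq\lambda e^{-\lambda}.
\end{equation}
Here we used $(1-1/Q)^{Q-1}\geq1/e$ and $s\leq Q$. Thus
$|\cE|=(1-p)^R2^{|X|}$ satisfies the required bound.

We now define two kinds of checksum. Let $\Sigma$ be a set of size $Q-1$, and
for each $i$, identify the proper subsets of $T_i$ with the elements of
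$\Sigma$. If $T_i$ is not full in $y$, write $y_i\in\Sigma$ for $y\cap T_i$.
For each $q\in[R]$, put
\[M_q=\lfloor(Q-1)/q^R\rfloor\geq1,\]
and fix a map
\[\phi^{q}=(\phi^{q}_t)_{t\in\Z_R}:\Sigma\to(\Z_q)^{\Z_R}\]
which takes every value at least $M_q$ times. For $L\subset\Z_R$, let
$\sigma(L)\in\Z_R$ be the sum of the elements of $L$. For each non-empty $L$,
fix a bijection $\rho_L:L\to\Z_{|L|}$.

\emph{The first checksum.} Let $(L,U)$ be a state with $L\neq\emptyset$, and
let $q=|L|$. For any set $y$ in which all the colours of $U$ are free, define
\[f_{L,U}(y)=z_{L,U}+\sum_{i:\,\tau(i)\in U}\phi^{q}_{\sigma(L)}(y_i)\in\Z_q,\]
where $z_{L,U}\in\Z_q$ is a constant to be chosen later. We do not require $y$
itself to have state $(L,U)$.

\emph{The second checksum.} Let $(L,U)$ be a state with $U\neq\emptyset$. This
time let $q=|L|+1$, so that $q\leq R$, and put
\[N_{L,U}=q^{R-|U|+1}M_q.\]
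For $t\in U$, consider the map
\[\Phi_{L,U,t}:\Sigma\to(\Z_q)^{U\setminus t},\qquad
v\mapsto\bigl(\phi^{q}_{\sigma(L)+j}(v)\bigr)_{j\in U\setminus t}.\]
The $|U|-1$ indices $\sigma(L)+j$ are distinct, so this map takes every value at
least $N_{L,U}$ times. We may therefore fix a map
$\psi_{L,U,t}:\Sigma\to\Z_{N_{L,U}}$ such that
\begin{equation}
\label{eq:onto}
(\Phi_{L,U,t},\psi_{L,U,t}):\Sigma\to(\Z_q)^{U\setminus t}\times\Z_{N_{L,U}}
\quad\text{is surjective.}
\end{equation}
For any set $y$ with state $(L,U)$, define
\[g_{L,U}(y)=z'_{L,U}+\sum_{i:\,\tau(i)\in U}\psi_{L,U,\tau(i)}(y_i)
\in\Z_{N_{L,U}},\]
where $z'_{L,U}\in\Z_{N_{L,U}}$ is another constant to be chosen later.

We put a set $b$ with state $(L,U)$ into $\cB$ if and only if $U\neq\emptyset$
and
\begin{align}
f_{L\cup j,\,U\setminus j}(b)&=\rho_{L\cup j}(j)\quad\text{for every }j\in U,
\label{eq:B1}\\
g_{L,U}(b)&=0.\label{eq:B2}
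\end{align}

\begin{claim}
For every choice of the constants, each $x\in\cP X\setminus\cE$ has the form
$T_i\cup b$ with $b\in\cB$.
\end{claim}

\begin{proof}
Let $(L_0,U_0)$ be the state of $x$, so that $L_0\neq\emptyset$. As
$\rho_{L_0}$ is a bijection, there is a colour $t\in L_0$ with
\begin{equation}
\label{eq:select}
f_{L_0,U_0}(x)=\rho_{L_0}(t).
\end{equation}
Let $T_i$ be the unique block of colour $t$ which is full in $x$. For
$v\in\Sigma$, let $b(v)$ be the set which agrees with $x$ outside $T_i$ and
meets $T_i$ in the proper subset $v$. Then $T_i\cup b(v)=x$. Whatever $v$ is,
$b(v)$ has state
\[(L,U)=(L_0\setminus t,\ U_0\cup t).\]
Put $q=|L|+1=|L_0|$. We must find $v$ for which $b(v)$ satisfies (\ref{eq:B1})
and (\ref{eq:B2}).

For $j=t$, equation (\ref{eq:B1}) reads $f_{L_0,U_0}(b(v))=\rho_{L_0}(t)$. Since
$t\notin U_0$, the block $T_i$ does not contribute to $f_{L_0,U_0}$. So this
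equation holds for all $v$, by (\ref{eq:select}).

For $j\in U\setminus t$, we have $t\in U\setminus j$, so $T_i$ does contribute.
The left side of (\ref{eq:B1}) is $\phi^{q}_{\sigma(L)+j}(v)$ plus a quantity
independent of $v$. Likewise, the left side of (\ref{eq:B2}) is
$\psi_{L,U,t}(v)$ plus a quantity independent of $v$. These remaining equations
therefore just prescribe the values of $\Phi_{L,U,t}(v)$ and $\psi_{L,U,t}(v)$.
By (\ref{eq:onto}), they have a solution.
\end{proof}

\begin{claim}
For some choice of the constants, $|\cB|\leq e^{\lambda}2^{|X|}/r$.
\end{claim}

\begin{proof}
Choose all the constants $z_{L,U}$ and $z'_{L,U}$ independently and uniformly at
random. Fix a set $b$ with state $(L,U)$, where $U\neq\emptyset$, and let
$q=|L|+1$. Each of the $|U|+1$ equations in (\ref{eq:B1}) and (\ref{eq:B2})
involves a different constant, so
\[\Pr\{b\in\cB\}=\frac{1}{q^{|U|}N_{L,U}}=\frac{1}{q^{R+1}M_q}.\]
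Our assumption on $Q$ gives
\[q^RM_q\geq Q-q^R\geq Q-R^R\geq\frac{RQ}{R+1}.\]
Hence
\[\Pr\{b\in\cB\}\leq\frac{R+1}{RQ}\cdot\frac{1}{|L|+1},\]
and this bound holds trivially if $U=\emptyset$. As $b$ ranges over $\cP X$,
the average value of $1/(|L|+1)$ is
\begin{align*}
\sum_{i=0}^{R}\binom{R}{i}\frac{p^i(1-p)^{R-i}}{i+1}
&=\frac{1}{(R+1)p}\sum_{i=0}^{R}\binom{R+1}{i+1}p^{i+1}(1-p)^{R-i}\\
&\leq\frac{1}{(R+1)p}.
\end{align*}
Using (\ref{eq:p}) and $RQ\lambda=r$, we obtain
\[\mathbb{E}|\cB|\leq\frac{2^{|X|}}{RQp}\leq\frac{e^{\lambda}}{r}\,2^{|X|}.\]
Some choice of the constants does at least as well as the average.
\end{proof}

The two claims together prove the proposition.
\end{proof}

We cannot afford to add the exceptional family $\cE$ to $\cB$ directly, since
it may be much larger than $\cB$. With a few more points in the ground set,
this becomes cheap.

\begin{lemma}
\label{lem:exact}
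Let $R,s,w,Q,r,\lambda$ be as in Proposition \ref{prop:almost}, let $d$ be a
positive integer, and put $N=wr+d$. Then an $N$-element set has a bipartite base
$(\cA',\cB')$ with
\[|\cA'|\leq r+2^d,\qquad
|\cB'|\leq\left(\frac{e^{\lambda}}{r}
+\frac{\exp(-R\lambda e^{-\lambda})}{2^d}\right)2^N.\]
\end{lemma}

\begin{proof}
Take $X$, $\cB$ and $\cE$ from Proposition \ref{prop:almost}, and let $Y$ be a
$d$-element set disjoint from $X$. The families
\[\cA'=\{T_1,\dots,T_r\}\cup\cP Y,\qquad\cB'=(\cB\vee\cP Y)\cup\cE\]
satisfy the stated bounds. Let $x\subset X$ and $y\subset Y$. If $x\in\cE$, then
$x\cup y$ is the union of $y\in\cA'$ and $x\in\cB'$. Otherwise $x=T_i\cup b$
with $b\in\cB$, and $x\cup y$ is the union of $T_i\in\cA'$ and
$b\cup y\in\cB'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Apply Lemma \ref{lem:exact} with
\[R=127,\qquad w=896,\qquad s=3Q/32,\qquad d=892.\]
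This is permitted, as $Q=2^{896}=128^{128}$ and $\lambda=3/32$. We have
$r=381Q/32>11.9\,Q$, $2^d=Q/16$ and $N<2^{910}$. Also $e^{\lambda}<1.1$, so
$R\lambda e^{-\lambda}>10$. Therefore
\[|\cA'|<12Q,\qquad
|\cB'|<\Bigl(\frac{1.1}{11.9}+16e^{-10}\Bigr)\frac{2^N}{Q}
<0.0933\,\frac{2^N}{Q}.\]
Let $n=2l+1\geq2^{911}$, so that $l\geq 2^{910}>N$. Extend the ground set of
$(\cA',\cB')$ to an $n$-element set by adding disjoint sets $S_1$ and $S_2$ with
\[|S_1|=l-899,\qquad|S_2|=l+900-N.\]
Then $(\cA'\vee\cP S_1)\cup(\cB'\vee\cP S_2)$ is a $2$-base, of size less than
\[12\cdot2^{l-3}+0.0933\cdot2^{l+4}=2.9928\cdot2^l<3\cdot2^l-2=|\cF_{n,2}|.
\qedhere\]
\end{proof}

\section{The general case via products.}
\label{sec:general}

We first tune the parameters of Lemma \ref{lem:exact} so that the smaller family
has any prescribed large size.

\begin{proposition}
\label{prop:tuned}
There is an absolute constant $C$ with the following property. For every
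sufficiently large real number $a$, there are a set $X$ with $|X|\leq a\log a$
and a bipartite base $(\cA,\cB)$ for $X$ such that
\[|\cA|\leq a,\qquad|\cB|\leq\bigl(1+C\eta(a)\bigr)\frac{2^{|X|}}{a}.\]
\end{proposition}

\begin{proof}
Put $\mu=\log a$. Choose integers $w$ and $d$ with
\[4\log\mu\leq\frac{a}{2^w}<8\log\mu,\qquad
\frac{a}{2\mu}<2^d\leq\frac{a}{\mu},\]
and let
\[R=\lfloor w/\log w\rfloor-1,\qquad s=\lfloor(a-2^d)/R\rfloor.\]
Then $(R+1)^{R+1}\leq w^{w/\log w}=2^w=Q$. We have $w=(1-o(1))\mu$, so
$R=(1+o(1))\mu/\log\mu$. Moreover, $r=Rs$ satisfies $r+2^d\leq a$ and
$r=(1-O(1/\mu))a$. For large $a$, it follows that
\[3\log\mu\leq R\lambda=\frac{r}{Q}\leq8\log\mu,\]
and hence $\lambda=O((\log\mu)^2/\mu)=O(\eta(a))$. In particular $\lambda\leq1$,
and
\[\exp(-R\lambda e^{-\lambda})\leq\exp(-2\log\mu)\leq\mu^{-2}.\]
Lemma \ref{lem:exact} now gives a bipartite base $(\cA,\cB)$ for a set of size
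$N=wr+d\leq\mu(r+1)\leq a\log a$, with $|\cA|\leq a$ and
\[\frac{|\cB|}{2^N}\leq\frac{e^{\lambda}}{r}+\frac{2}{\mu a}
=\frac{1+O(\eta(a))}{a}.\qedhere\]
\end{proof}

To prove Theorem \ref{thm:partite}, we use one such base to adjust the size of
each of the first $k-1$ families.

\begin{proof}[Proof of Theorem \ref{thm:partite}]
Put $M=\sqrt{\log m}$. For each $i\in[k-1]$, write
\[m_i=a_i2^{h_i},\]
where $M\leq a_i<2M$ and $h_i$ is a non-negative integer. Apply Proposition
\ref{prop:tuned} to each $a_i$, obtaining bipartite bases $(\cA'_i,\cB'_i)$ for
pairwise disjoint sets $X_i$. Let
\[\cB=\cB'_1\vee\dots\vee\cB'_{k-1},\qquad
h=n-\sum_{i=1}^{k-1}(|X_i|+h_i).\]
Since $\eta(a_i)=O(\eta(\log m))$, a suitable choice of $C_k$ gives
\begin{equation}
\label{eq:last}
|\cB|\,2^h\leq2^n\prod_{i=1}^{k-1}\frac{1+C\eta(a_i)}{a_i2^{h_i}}
\leq\frac{\bigl(1+C_k\eta(\log m)\bigr)2^n}{m_1\cdots m_{k-1}}\leq m_k.
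\end{equation}
If $m$ is large in terms of $k$, we also have
\begin{equation}
\label{eq:small}
|\cB|\leq2^{|X_1|+\dots+|X_{k-1}|}\leq2^{2kM\log(2M)}\leq m\leq m_k.
\end{equation}

Let $S_1,\dots,S_k$ be sets, disjoint from one another and from the $X_i$, with
$|S_i|=h_i$ for $i<k$ and $|S_k|=\max\{h,0\}$. Define
\[\cA_i=\cA'_i\vee\cP S_i\quad(i<k),\qquad\cA_k=\cB\vee\cP S_k.\]
Then $|\cA_i|\leq m_i$ for $i<k$ by the choice of $a_i$, and for $i=k$ by
(\ref{eq:last}) and (\ref{eq:small}). As $\cA'_i\vee\cB'_i=\cP X_i$, these
families form a $k$-partite base for the union of all the $X_i$ and $S_i$. This
union has exactly $n$ elements if $h\geq0$. If $h<0$ it has more, and we keep
only those members of the $\cA_i$ which lie in a fixed $n$-element subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Apply Theorem \ref{thm:partite} with $m=2^{n/k}$ and
\[m_1=\dots=m_k=\bigl(1+C_k\eta(n/k)\bigr)^{1/k}2^{n/k}.\]
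The union of the resulting families is a $k$-base of size at most
$(k+O_k(\eta(n)))2^{n/k}$. If $k$ does not divide $n$, then the number $\xi$ in
(\ref{eq:canonical}) is one of $1/k,\dots,(k-1)/k$. For each of these values we
have $2^{\xi}<1+\xi$, by strict convexity. This gives the second assertion.
\end{proof}

When $k=2$, this proof has $|X_1|=o(n)$ and $|S_1|,|S_2|=(1/2+o(1))n$. A
uniformly random member of $\cA_i$ is the union of a subset of $X_1$ and a
uniformly random subset of $S_i$. So all but $o(2^{n/2})$ members of the base
have size $(1/4+o(1))n$, as stated in the Introduction.

\section{A lower bound via the Regularity Lemma.}
\label{sec:lower}

We now prove Theorem \ref{thm:lower}. As in \cite{E,ES}, the starting point is
that a small base gives a graph dense enough to contain many triangles. When
the unions are disjoint, this leads to a contradiction. When they may overlap,
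we shall see that it determines the sizes of the sets involved.

For disjoint sets $V,W$ of vertices in a graph, let $e(V,W)$ be the number of
edges between them, and call $D=e(V,W)/(|V||W|)$ the \emph{density} of the pair.
We say that the pair is \emph{$\epsilon$-uniform} if
\[\bigl|e(V',W')-D|V'||W'|\bigr|\leq\epsilon|V||W|
\quad\text{for all }V'\subset V,\ W'\subset W.\]
Every $\epsilon$-regular pair, in the usual sense, is $\epsilon$-uniform. We use
a standard consequence of Szemer\'edi's Regularity Lemma \cite{Sz}.

\begin{lemma}
\label{lem:triangle}
For all $\gamma,\epsilon>0$ there is $c_0>0$ such that the following holds for
all sufficiently large $m$. Every graph with $m$ vertices and at least
$(1/4+\gamma)m^2$ edges has three disjoint sets of at least $c_0m$ vertices, any
two of which form an $\epsilon$-uniform pair of density at least $\gamma$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is small in terms of $\gamma$. Take an
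$\epsilon$-regular partition into an exceptional set and at least $1/\epsilon$
equal classes, the number of classes being bounded in terms of $\epsilon$.
Delete the edges which meet the exceptional set, lie within a class, or lie in a
pair that is irregular or has density less than $\gamma$. At most
$(\gamma/2+O(\epsilon))m^2$ edges are deleted, so more than $m^2/4$ remain. By
Mantel's theorem they contain a triangle, and the three classes containing its
vertices are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $\delta<1$ and that the ground set is $[n]$. Put $m=|\cG|$
and $\gamma=\delta/5$. For each non-empty set $x\notin\cG$, choose one pair of
members of $\cG$ whose union is $x$. These pairs are the edges of a graph
$\Gamma$ on $\cG$, and different edges have different unions. Since
$e(\Gamma)\geq2^n-m-1$ and $(2-\delta)^{-2}\geq(1+\delta)/4$, for large $n$ we
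have
\[m\geq2^{n/2},\qquad e(\Gamma)\geq(1/4+\gamma)m^2.\]
Let $\epsilon\leq\gamma/6$ be sufficiently small in terms of $\delta$, and let
$V_1,V_2,V_3$ be the sets given by Lemma \ref{lem:triangle}. Below, implied
constants depend only on $\delta$.

\begin{claim}
\label{claim:mean}
If $W_1\subset V_1$ and $|W_1|\geq|V_1|/3$, then the average size of the members
of $W_1$ is within $\delta n$ of $(1-1/\sqrt2)n$.
\end{claim}

\begin{proof}
Put $W_2=V_2$ and $W_3=V_3$. For $t\in[n]$, let $\alpha_i(t)$ be the proportion
of members of $W_i$ which do not contain $t$. For $i\neq j$, let
$\alpha_{ij}(t)$ be the proportion of edges between $W_i$ and $W_j$ whose union
does not contain $t$.

Fix $i\neq j$, let $D\geq\gamma$ be the density of $(V_i,V_j)$, and put
$Z=|W_i||W_j|$, so that $Z\geq|V_i||V_j|/3$. By uniformity, $e(W_i,W_j)$ is
within $3\epsilon Z$ of $DZ$. A union avoids $t$ precisely when both of its
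terms do, so the number of these edges whose union avoids $t$ is within
$3\epsilon Z$ of $D\alpha_i(t)\alpha_j(t)Z$. Hence
\begin{equation}
\label{eq:product}
|\alpha_{ij}(t)-\alpha_i(t)\alpha_j(t)|\leq\frac{6\epsilon}{D-3\epsilon}
\leq\frac{12\epsilon}{\gamma}.
\end{equation}

The edges between $W_i$ and $W_j$ have distinct unions, and there are at least
$\gamma Z/2\geq\gamma c_0^22^n/6$ of them. So the union of a uniformly random
such edge has entropy at least $n-O(1)$. The binary entropy function satisfies
$H(\alpha)\leq1-2(\alpha-1/2)^2$. By the subadditivity of entropy,
\[n-O(1)\leq\sum_{t=1}^{n}H(\alpha_{ij}(t))
\leq n-2\sum_{t=1}^{n}\bigl(\alpha_{ij}(t)-\tfrac12\bigr)^2.\]
Thus $|\alpha_{ij}(t)-1/2|\leq\epsilon$ for all but $O(1)$ values of $t$.

By (\ref{eq:product}), for all but $O(1)$ values of $t$, each of the three
products $\alpha_i(t)\alpha_j(t)$ is within $13\epsilon/\gamma$ of $1/2$. For
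such $t$, the identity
\[\alpha_1(t)^2=
\frac{\alpha_1(t)\alpha_2(t)\cdot\alpha_1(t)\alpha_3(t)}
{\alpha_2(t)\alpha_3(t)}\]
gives $|\alpha_1(t)-1/\sqrt2|\leq\delta/2$, provided $\epsilon$ was chosen small
enough. The average size of the members of $W_1$ is $\sum_t(1-\alpha_1(t))$, so
the claim follows for large $n$.
\end{proof}

By Claim \ref{claim:mean}, fewer than a third of the members of $V_1$ have size
greater than $(1-1/\sqrt2+\delta)n$, and fewer than a third have size less than
$(1-1/\sqrt2-\delta)n$. At least $|V_1|/3\geq c_02^{n/2}/3$ members remain, which
proves the theorem.
\end{proof}

\section{Conclusion}

Our results do not decide Conjecture \ref{conj:erdos} for even $n$, where
Theorem \ref{thm:k} only matches $\cF_{n,2}$ asymptotically. For both parities,
the bounds now stand at
\[\sqrt2-o(1)\leq\frac{b_2(n)}{2^{n/2}}\leq2+o(1).\]
No bipartite base can lower the constant $2$, and by Theorem \ref{thm:lower} any
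base that does so must have many members of size about $(1-1/\sqrt2)n$. This
size has a natural meaning: if two random sets contain each point independently
with probability $1-1/\sqrt2$, then their union is uniformly distributed. We do
not know whether such sets can be arranged efficiently enough to give a smaller
base.

We have made little effort to reduce the threshold in Theorem \ref{thm:two}. It
is large because the number of blocks in Proposition \ref{prop:almost} is
exponential in their size. It would be interesting to know the least $n$ for
which Erd\H{o}s's conjecture fails.

\end{document}
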